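\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\eff}{\mathrm{Eff}}
\title{The Efficiency of No-Regret Proportional Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Kelly's mechanism, which splits a divisible resource among users with concave valuations in proportion to their payments. Its Nash equilibria attain $3/4$ of the optimal welfare. We ask how much welfare survives if the users never reach an equilibrium and merely have \emph{no regret}, so that play forms a coarse correlated equilibrium. Caragiannis and Voudouris placed the answer between $1/2$ and $3/4$, and asked for the tight value.

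\medskip

We locate this value to within $0.03$. Our main result is that every coarse correlated equilibrium attains at least $2/3$ of the optimal welfare, for any number of users and any concave valuations. The guarantee degrades linearly in the users' total regret. The proof lets each user deviate to a weighted average of her expected share and her optimal share, with weights set by the dispersion of the price. We complement the guarantee with an explicit coarse correlated equilibrium that attains less than $0.695$ of the optimum. The exact constant remains open.
\end{abstract}

\section{Introduction}

\paragraph{Proportional allocation and applications.}
In the mechanism of Kelly~\cite{Kelly}, every user submits one number, pays it, and receives a share of a resource proportional to that payment. The mechanism was proposed for sharing bandwidth. It suits any divisible resource, such as processor time, whose operator knows nothing about the users' valuations.

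A large user affects the unit price, and so she has a reason to shade her bid. Johari and Tsitsiklis~\cite{JT} proved that the resulting loss is limited. With concave valuations, the welfare at a Nash equilibrium is at least $3/4$ of the optimum, and this constant is tight.

\paragraph{From equilibrium to learning.}
The $3/4$ bound presumes that bids have settled. Users who bid repeatedly, without knowing each other's valuations, need not settle at all. What each user can ensure on her own is vanishing \emph{regret}: in the long run she does as well as her best fixed bid. Distributions of play with no regret are the \emph{coarse correlated equilibria}. Their worst-case efficiency is therefore the guarantee that holds regardless of which no-regret algorithms the users run.

\paragraph{The open problem.}
Syrgkanis and Tardos~\cite{ST} showed that coarse correlated equilibria attain a $2-\sqrt3\approx0.268$ fraction of the optimum. Caragiannis and Voudouris~\cite{CV} raised the fraction to $1/2$, and proved that the type of inequality they use cannot give more. They posed the problem of finding the tight bound, and noted that the only known upper bound was the $3/4$ inherited from Nash equilibria. To our knowledge, $1/2$ and $3/4$ are the best published bounds.

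The Nash analysis does not extend directly. It replaces each valuation by its tangent at the equilibrium share, and when the share is random there is no single tangent to take.

\subsection{Our Results}

\paragraph{The welfare guarantee.}
Theorem~\ref{thm:main} shows that every distribution over bid profiles satisfies
\[
\text{expected welfare}\;\ge\;\tfrac23\cdot\text{optimal welfare}\;-\;\tfrac{16}{7}\cdot\text{total regret}.
\]
It needs neither differentiability of the valuations nor convergence of play. Applied to the empirical distribution of a repeated game, it bounds the average welfare over any finite horizon.

\paragraph{A nearly matching equilibrium.}
Theorem~\ref{thm:example} gives a coarse correlated equilibrium, supported on three bid profiles, with efficiency below $0.695$. The two theorems shrink the interval containing the tight bound from $[0.5,\,0.75]$ to $[2/3,\,0.695]$. We do not close the remaining gap.

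\subsection{Techniques and Organization}

Normalize the expected price to $1$. We test each user against the bid $ba+(1-b)z$, where $a$ is her expected share, $z$ is her optimal share, and the weight $b$ is common to all users. We show that this bid earns a fraction $m$ of her current value \emph{plus} a fraction $\frac23(1-m)$ of her optimal value. The test bids sum to at most the expected revenue, so payments cancel and the factor $\frac23$ remains.

The difficulty lies in choosing $b$ and $m$. Users who have no share in the optimum meet the target more easily when the price fluctuates, since a fixed bid then buys more in cheap rounds. Small users who do have a share in the optimum meet it more easily when the price is steady. We measure the fluctuation by a single number, and show that for each of its values some pair $(b,m)$ serves all users at once.

Section~\ref{sec:setting} sets up the model. Section~\ref{sec:main} derives the guarantee from two lemmas, and Section~\ref{sec:example} describes the inefficient equilibrium. Section~\ref{sec:future} lists open questions. The calculations appear in full in the appendices.

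\subsection{Additional Related Work}

Caragiannis and Voudouris~\cite{CV} introduced deterministic deviations scaled by the opponents' expected bid for this mechanism, in the spirit of Feldman et al.~\cite{FFGL}. We keep this idea. Deviating only part of the way from the current outcome to the optimum is familiar from the local smoothness of Roughgarden and Schoppmann~\cite{RS}, whose bounds apply to correlated equilibria but not, in general, to coarse ones. Nadav and Roughgarden~\cite{NR} describe the duality between deviation arguments and coarse equilibria.

Christodoulou, Sgouritsa and Tang~\cite{CST} extend the $1/2$ guarantee to several resources and subadditive valuations. Under incomplete information, \cite{CV} gives a coarse correlated Bayesian equilibrium with efficiency at most $0.7154$. Our example needs no uncertainty. Learning in the mechanism has been analyzed for particular classes of valuations~\cite{EMN,BMAD}. For the first-price auction, Feldman, Lucier and Nisan~\cite{FLN} show that coarse equilibria can be less efficient than Nash equilibria.

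\section{Our Setting}
\label{sec:setting}

\paragraph{Bids, shares and utilities.}
There is one unit of a resource and a finite set of users. User $i$ has a concave, non-decreasing valuation $v_i:[0,1]\to\mathbb{R}_{\ge0}$ with $v_i(0)=0$.\footnote{Adding a non-negative constant to a valuation leaves regrets unchanged and preserves the inequality of Theorem~\ref{thm:main}, so this normalization is harmless.} She submits a bid $w_i\ge0$. The \emph{price} is $P=\sum_jw_j$, her \emph{share} is $x_i=w_i/P$, and her utility is $U_i=v_i(x_i)-w_i$. If all bids are zero, any fixed feasible allocation may be used. In every case, the other users' bids sum to $Y_i=P(1-x_i)$.

\paragraph{Regret and efficiency.}
Fix a distribution over bid profiles with $\E P<\infty$. Its \emph{welfare} is $\sw=\sum_i\E v_i(x_i)$. Let $z$ be an allocation that maximizes $\sum_iv_i(z_i)$, and let $\opt$ be the maximum.

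\begin{definition}
The \emph{regret} of user $i$ is $\reg_i=\big(\sup_{w\ge0}\E U_i(w,w_{-i})-\E U_i(w_i,w_{-i})\big)^+$. The distribution is a \emph{coarse correlated equilibrium} if all regrets are zero. We write $\eff$ for the infimum of $\sw/\opt$ over all instances with $\opt>0$ and all their coarse correlated equilibria.
\end{definition}

Let $y(w,Y)=w/(w+Y)$, with the convention $y(0,0)=1$. This function is non-decreasing and concave in $w$, and non-increasing in $Y$. For every $w\ge0$,
\begin{equation}
\label{eq:regret}
\E v_i(x_i)-\E w_i+\reg_i\;\ge\;\E v_i\big(y(w,Y_i)\big)-w.
\end{equation}
For $w>0$ this follows from the definition of regret, and for $w=0$ it follows by taking arbitrarily small positive bids.

\subsection{Capped Valuations}

A \emph{capped valuation} has the form $x\mapsto\min\{x,c\}$ for some $c\in(0,1]$. We use the following standard fact, which underlies second-order stochastic dominance.

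\begin{fact}
\label{fact:caps}
Every valuation is an increasing pointwise limit of non-negative linear combinations of capped valuations.
\end{fact}

Indeed, the piecewise-linear interpolants of the valuation on the dyadic grids are such combinations.

\subsection{Price Dispersion}

If $\E P>0$, we may scale valuations and bids so that $\E P=1$. Under this normalization, let
\[
\delta(\beta)=\E\,(1-\beta/P)^+\qquad(\beta\ge 0),
\]
where the integrand is $0$ when $P=0$. We call $\delta:=\delta(1)$ the \emph{dispersion} of the price.

\begin{lemma}
\label{lem:disp}
We have $\delta\le\frac14$, with equality only if $P$ is uniform on $\{0,2\}$. Moreover,
\[
\delta(\beta)\le1-\beta\quad\text{for }\beta\in[0,\tfrac12],
\qquad
\delta(\beta)\le\delta+(1-2\delta)(1-\beta)\le\tfrac12\quad\text{for }\beta\in[\tfrac12,1].
\]
\end{lemma}

\begin{proof}
For $\beta>0$ we have $(1-\beta/P)^+\le P/(4\beta)$, with equality only at $P\in\{0,2\beta\}$. This gives the first claim, and also $\delta(\frac12)\le\frac12$. The rest follows from $\delta(0)\le1$ and the convexity of $\delta(\cdot)$.
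\end{proof}

\section{The Welfare Guarantee}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Every distribution over bid profiles with $\E P<\infty$ satisfies
\[
\sw\;\ge\;\frac23\,\opt-\frac{16}{7}\sum_i\reg_i .
\]
In particular, $\eff\ge\frac23$.
\end{theorem}

If $\E P=0$, then \eqref{eq:regret} with $w=0$ gives $\E v_i(x_i)+\reg_i\ge v_i(1)$ for every $i$, and the theorem holds. In the rest of this section, and in Appendices~\ref{ap:out} and~\ref{ap:in}, we assume $\E P=1$.

\subsection{Choosing the Deviation}

The dispersion determines a number $u\in[\frac12,\frac34]$ as follows.

\begin{center}
\begin{tabular}{clll}
\toprule
Regime & Dispersion & Choice of $u$ & Range of $u$\\
\midrule
1 & $\delta\le5/36$ & $\min\{3/4,\sqrt{1-4\delta}\}$ & $[2/3,\,3/4]$\\
2 & $5/36<\delta\le0.183$ & $2/3$ & $\{2/3\}$\\
3 & $0.183<\delta\le1/4$ & $\min\{3/5,\sqrt{1-3\delta}\}$ & $[1/2,\,3/5]$\\
\bottomrule
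\end{tabular}
\end{center}

Set
\[
b=\frac{4u-2}{1+u},\qquad m=u^2,\qquad d=\frac{1-m}{3}.
\]
Then $0\le b\le\frac47$ and $m\le\frac9{16}$. In Regime~2 we have $b=\frac25$, and in Regime~3 we have $b\le\frac14$. Direct substitution gives
\begin{equation}
\label{eq:param}
m=\Big(\frac{2+b}{4-b}\Big)^2,\qquad d=\frac{4(1-b)}{(4-b)^2},\qquad 1-b=\frac{3(1-u)}{1+u},\qquad d(1-b)=(1-u)^2 .
\end{equation}

\begin{proposition}
\label{pro:dev}
For every user $i$, the bid $\hat w_i=b\,\E x_i+(1-b)z_i$ satisfies
\[
\E v_i\big(y(\hat w_i,Y_i)\big)\;\ge\;m\,\E v_i(x_i)+\tfrac23(1-m)\,v_i(z_i).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:regret} with $w=\hat w_i$, use Proposition~\ref{pro:dev}, and sum over the users. Since $\sum_i\hat w_i\le1=\sum_i\E w_i$, we obtain
\[
\sw+\sum_i\reg_i\;\ge\;m\,\sw+\tfrac23(1-m)\,\opt .
\]
Now rearrange and divide by $1-m\ge\frac7{16}$.
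\end{proof}

\subsection{Two Extreme Users}

Proposition~\ref{pro:dev} reduces to two statements about a user with a capped valuation. In the first her optimal share is zero, and in the second it equals her cap. In both, $c\in(0,1]$, and $X$ is a random variable with values in $[0,c]$ that may be correlated with $P$ in any way. We write $a=\E X$ and $Y=P(1-X)$.

\begin{lemma}
\label{lem:out}
$\E\min\{y(ba,Y),\,c\}\ge ma$.
\end{lemma}

\begin{proof}[Proof idea of Lemma~\ref{lem:out}]
We bound the capped share below by $a\varphi(P/b)$ plus a multiple of $X-a$, where $\varphi$ is a fixed convex function. The second term has mean zero, so the user's size and her correlation with the price both drop out. Since $\varphi$ is convex, dispersion raises its mean. In each regime the dispersion is large enough to give $\E\varphi(P/b)\ge m$. The full proof is in Appendix~\ref{ap:out}.
\end{proof}

\begin{lemma}
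\label{lem:in}
$\E\min\{y(ba+(1-b)c,\,Y),\,c\}\ge ma+\frac23(1-m)c$.
\end{lemma}

\begin{proof}[Proof idea of Lemma~\ref{lem:in}]
We bound the expected fraction of the cap that the bid fails to buy in two ways. The first bound treats the user as a price taker and adds an error proportional to $c$. The second uses the Cauchy--Schwarz inequality and, in the hard case, improves as $c$ grows. A weighted sum of the two eliminates $c$. What remains holds because in each regime the dispersion is small enough. The full proof is in Appendix~\ref{ap:in}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dev}]
Hold $x_i$, $z_i$ and $\hat w_i$ fixed. The claimed inequality is then linear in $v_i$. By Fact~\ref{fact:caps} and monotone convergence, it suffices to prove it for the function $\min\{\cdot,c\}$.

Let $X=\min\{x_i,c\}$ and $z=\min\{z_i,c\}$. Then $Y_i\le Y$ and $\hat w_i\ge ba+(1-b)z$, so it is enough to show that
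\[
\E\min\{y(ba+(1-b)z,\,Y),\,c\}\;\ge\;ma+\tfrac23(1-m)z .
\]
As functions of $z\in[0,c]$, the left side is concave and the right side is affine. Lemmas~\ref{lem:out} and~\ref{lem:in} give the inequality at $z=0$ and at $z=c$, and hence everywhere in between.
\end{proof}

\section{An Inefficient Equilibrium}
\label{sec:example}

The next result shows that little room is left above $\frac23$.

\begin{theorem}
\label{thm:example}
There is an instance with a coarse correlated equilibrium, supported on three bid profiles, in which $\sw<0.695\cdot\opt$. Hence $\frac23\le\eff<0.695$.
\end{theorem}

\begin{proof}[Proof idea of Theorem~\ref{thm:example}]
As in the worst Nash equilibrium~\cite{JT}, one large user with a high linear valuation faces many small users. Here the small users have capped valuations, and in a few rounds they all abstain. In those rounds the large user takes the whole resource almost for free, whereas a fixed bid would have cost her its full amount. This saving lets her underbid in the remaining rounds without regret.

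The caps limit what a small user could gain from the nearly free rounds. A rare round with an intermediate price helps to compensate her for abstaining. Appendix~\ref{ap:example} gives the numbers and verifies them.
\end{proof}

The probabilities in the construction are multiples of $1/200$. The equilibrium is therefore the empirical distribution of a schedule that repeats every $200$ rounds, along which every user's cumulative regret stays bounded.

\section{Conclusions and Future Work}
\label{sec:future}

We proved that no-regret bidding in Kelly's mechanism secures $2/3$ of the optimal welfare, and that no guarantee of $0.695$ is possible. In reciprocal form, the price of anarchy of coarse correlated equilibria lies between $1.438$ and $1.5$, compared with $4/3$ for Nash equilibria.

The exact value of $\eff$ is still unknown, and we do not claim that either bound is tight. One possible source of slack is that our estimate for a large linear user (Lemma~\ref{lem:F}) makes no use of the dispersion.

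It would also be interesting to extend the method to incomplete information. Our two lemmas use the fact that all users face a single distribution of prices, and this fails once we condition on a user's type. Budget constraints raise a different obstacle, since the test bid may then be unaffordable.

\appendix

\section{Proof of Lemma~\ref{lem:out}}
\label{ap:out}

Define
\[
\varphi(t)=
\begin{cases}
1-t/4 & \text{if }0\le t\le2,\\
1/t & \text{if }2\le t\le4,\\
t^{-1/2}-1/4 & \text{if }t\ge4.
\end{cases}
\]
The pieces are convex, and their values and derivatives agree at $t=2$ and $t=4$. Thus $\varphi$ is convex and lies above all its tangents. In particular, $1-t/4\le\varphi(t)\le1$ for all $t\ge0$.

\begin{lemma}
\label{lem:pointwise}
For $0<a\le c\le1$, $x\in[0,c]$ and $t\ge0$,
\[
\min\Big\{\frac1{a+(1-x)t},\;\frac ca\Big\}\;\ge\;\varphi(t)+\frac{x-a}{4}.
\]
\end{lemma}

\begin{proof}
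For the second term in the minimum, $c/a\ge1+(c-a)/4\ge\varphi(t)+(x-a)/4$. For the first, let $D=a+(1-x)t$ and distinguish four cases.
\begin{itemize}
\item If $t\ge4$, put $g=1+a-x>0$. Then $D\le tg$, and the AM--GM inequality gives
\[
\frac1D-\frac{x-a}4\;\ge\;\frac1{tg}+\frac g4-\frac14\;\ge\;t^{-1/2}-\frac14 .
\]
\item If $2\le t\le4$, then $\frac1D\ge\frac2t-\frac D{t^2}=\frac1t+\frac xt-\frac a{t^2}\ge\frac1t+\frac{x-a}4$.
\item If $1\le t\le2$, then $\frac1D\ge1-\frac D4=1-\frac t4+\frac{xt-a}4\ge1-\frac t4+\frac{x-a}4$.
\item If $t\le1$, put $h=t+a-x$. We must show that $1/D\ge1-h/4$. If $h<0$, then $D\le1+a-x\le1+h$, so $1/D\ge2-D\ge1-h\ge1-h/4$. If $h\ge0$ and $D\le1$, the claim is immediate. If $h\ge0$ and $D>1$, then
\[
D-1=(1-x)t-(1-a)\le(a-x)t\le h^2/4,
\]
and therefore $1-1/D\le\frac12\sqrt{D-1}\le h/4$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{lem:mean}
If $b>0$, then $\E\varphi(P/b)\ge m$.
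\end{lemma}

\begin{proof}
Suppose that constants $B\ge\frac1{4b}$ and $K\ge0$ satisfy
\begin{equation}
\label{eq:cert}
\varphi(p/b)\;\ge\;1-Bp+K\Big(1-\frac1p\Big)\qquad\text{for all }p\ge1 .
\end{equation}
For $p\le1$ we have $\varphi(p/b)\ge1-p/(4b)\ge1-Bp$. Taking expectations gives
\[
\E\varphi(P/b)\;\ge\;1-B+K\delta .
\]
It remains to find, in each regime, such constants with $1-B+K\delta\ge m$.

\paragraph{Regimes 1 and 2.}
Here $u\in[\frac23,\frac34]$. Put $r=\frac{1+u}2$ and $j=br=2u-1\in[\frac13,\frac12]$, and take
\[
K=\frac{3-4u}{u},\qquad B=jr+Kr^2=\frac{3(1-u^2)}{4u}.
\]
Then $4bB-1=(3u-2)(3-4u)/u\ge0$. The tangent to $\varphi$ at $t=1/j\in[2,3]$ gives $\varphi(p/b)\ge2j-jrp$. Since $1/p\ge2r-r^2p$, the right side of \eqref{eq:cert} is at most
\[
1-Ku-(B-Kr^2)p=2j-jrp .
\]
This proves \eqref{eq:cert}. By the choice of $u$, either $K=0$ or $\delta\ge\frac{1-u^2}4=r(1-r)$. In both cases,
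\[
1-B+K\delta\;\ge\;1-r(j+Ku)=1-(1+u)(1-u)=m .
\]

\paragraph{Regime 3 with $b=\frac14$.}
Here $m=0.36$. Take $B=1$ and $K=1.97$. For $p\ge1$, the tangent at $p=\frac{25}{16}$ gives
\[
\varphi(4p)=\frac1{2\sqrt p}-\frac14\;\ge\;0.35-0.128\,p .
\]
So \eqref{eq:cert} follows from $0.872\,p+1.97/p\ge2.62$, which holds because $4\cdot0.872\cdot1.97>6.87>2.62^2$. Finally, $1-B+K\delta\ge1.97\cdot0.183>0.36$.

\paragraph{Regime 3 with $0<b<\frac14$.}
Here $\delta=d$. Take $B=\frac1{4b}$ and $K=\kappa/b$, where
\[
\kappa=\frac{(4-7b)^2}{16(1-b)}=1-\frac{5b}2+\frac{9b^2}{16(1-b)} .
\]
By \eqref{eq:param},
\[
1-B+Kd=1-\frac{(4-b)^2-(4-7b)^2}{4b(4-b)^2}=1-3d=m .
\]
For $p\ge1$ we have $\varphi(p/b)=\sqrt{b/p}-\frac14\ge\sqrt b/p-\frac14$. Thus \eqref{eq:cert} follows from
\[
\frac p{4b}+\frac{K+\sqrt b}{p}\;\ge\;K+\frac54 .
\]
By the AM--GM inequality, it suffices to show that $\kappa+b^{3/2}\ge(\kappa+\frac{5b}4)^2$. Note that
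\[
\frac\kappa{1-b}=\Big(1-\frac{3b}{4-4b}\Big)^2\le\Big(1-\frac{3b}4\Big)^2\le1-b .
\]
Hence
\[
\Big(\kappa+\frac{5b}4\Big)^2-\kappa=\frac{b^2}{16}\Big(25+\frac{9\kappa}{1-b}\Big)\le\frac{b^2(34-9b)}{16}\le b^{3/2}.
\]
The last step holds because $\sqrt b\,(34-9b)$ increases on $[0,\frac14]$ and equals $15.875$ at $b=\frac14$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:out}]
The claim is trivial if $a=0$. If $b=0$, then $\delta=m=\frac14$. By Lemma~\ref{lem:disp}, the price is then zero with probability $\frac12$, so the left side is at least $c/2\ge ma$.

Otherwise, $y(ba,Y)=a/\big(a+(1-X)P/b\big)$, and Lemma~\ref{lem:pointwise} gives
\[
\min\{y(ba,Y),c\}\;\ge\;a\,\varphi(P/b)+\tfrac a4(X-a).
\]
Take expectations and apply Lemma~\ref{lem:mean}.
\end{proof}

\section{Proof of Lemma~\ref{lem:in}}
\label{ap:in}

Let $F(k)=k/2$ for $0\le k\le1$, and $F(k)=k^2/(1+k^2)$ for $k\ge1$. This function is increasing and concave, and it satisfies $k^2/(1+k^2)\le F(k)\le k/2$ for all $k\ge0$.

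\begin{lemma}
\label{lem:F}
Let $A\in[0,1]$, $\beta=1-bA$ and $T=d+mA$. Then $F\big(\sqrt{A/\beta}\big)\le T$.
\end{lemma}

\begin{proof}
Suppose first that $A\ge\beta$. The left side is then $A/(1+(1-b)A)$. The Cauchy--Schwarz inequality and \eqref{eq:param} give
\[
(mA+d)\big(1+(1-b)A\big)\;\ge\;A\big(\sqrt m+\sqrt{d(1-b)}\big)^2=A,
\]
as required.

For $A\le\beta$, that is, for $A\le\frac1{1+b}$, the claim reads $A/(\beta T^2)\le4$. We have just proved it at $A=\frac1{1+b}$, so it suffices to show that $A/(\beta T^2)$ is non-decreasing on $(0,1]$. Its logarithmic derivative is $\frac1{A\beta}-\frac{2m}T$. By \eqref{eq:param}, this has the sign of
\[
4(1-b)-(2+b)^2A(1-2bA).
\]
If $b\le\frac14$, then $A(1-2bA)\le1-2b$, and the expression is at least $7b^2+2b^3\ge0$. If $\frac14\le b\le\frac47$, then $A(1-2bA)\le\frac1{8b}$, and the expression is at least $(11b-2)(2-3b)/(8b)\ge0$.
\end{proof}

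\begin{proof}[Proof of Lemma~\ref{lem:in}]
Let $S=1-X/c\in[0,1]$ and $A=\E S$. Define $\beta=1-bA$ and $T=d+mA$ as in Lemma~\ref{lem:F}. The bid $ba+(1-b)c$ equals $c\beta$. Let
\[
L=1-\tfrac1c\min\{y(c\beta,Y),c\},\qquad \ell=\E L .
\]
Since $ma+\frac23(1-m)c=c(1-T)$, we must show that $\ell\le T$.

\paragraph{Two bounds on $\ell$.}
Put $G=(1-\beta/P)^+$ and $H=(1-c)G+cS$, so that $\E G=\delta(\beta)$. We have
\[
c\beta+Y=\beta+(1-c)(P-\beta)+cPS\;\le\;\beta+PH,
\qquad\text{and hence}\qquad
L\le\frac{PH}{\beta+PH}.
\]
If $P\le\beta$, this gives $L\le H$. If $P>\beta$, then $\beta=P(1-G)$, so $L\le H/(1-G+H)\le\max\{G,H\}$. In both cases $L\le G+cS$. Thus
\begin{equation}
\label{eq:first}
\ell\le\delta(\beta)+cA .
\end{equation}
We also have $L\le F\big(\sqrt{PH/\beta}\big)$. The Cauchy--Schwarz inequality gives $\E\sqrt{PH}\le\sqrt{\E P\cdot\E H}=\sqrt{\E H}$, so by Jensen's inequality,
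\begin{equation}
\label{eq:second}
\ell\le F\Bigg(\sqrt{\frac{(1-c)\delta(\beta)+cA}{\beta}}\Bigg).
\end{equation}

If $\delta(\beta)\le A$, then \eqref{eq:second} and Lemma~\ref{lem:F} finish the proof. Assume from now on that $A<\delta(\beta)$. Lemma~\ref{lem:disp} gives $\delta(\beta)\le\max\{\frac12,bA\}$, so $A<\frac12$ and $\beta>\frac12$. The same lemma then shows that every $\bar\delta\ge\delta$ satisfies
\begin{equation}
\label{eq:chord}
\delta(\beta)\le\bar\delta+(1-2\bar\delta)\,bA,
\end{equation}
because the right side is increasing in $\bar\delta$.

\paragraph{Eliminating the cap.}
Let $\Delta$ be any number with $\Delta\ge\delta(\beta)$, so that $\Delta>A$. From \eqref{eq:first}, \eqref{eq:second} and $F(k)\le k/2$ we get
\[
\ell\le\Delta+cA,\qquad 4\beta\ell^2\le\Delta-c(\Delta-A).
\]
Multiply the first inequality by $\Delta-A$ and the second by $A$, and add:
\[
(\Delta-A)\,\ell+4\beta A\,\ell^2\le\Delta^2 .
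\]
The left side is strictly increasing in $\ell\ge0$. Therefore $\ell\le T$ follows once we find $\Delta\ge\delta(\beta)$ such that
\begin{equation}
\label{eq:goal}
\Delta(T-\Delta)\;\ge\;AT(1-4\beta T).
\end{equation}
We do so in each regime.

\paragraph{Regime 1.}
Use \eqref{eq:chord} with $\bar\delta=\frac{1-u^2}4=\frac34d$. We have $(1-2\bar\delta)b\le\frac45m$. Indeed, this is equivalent to $6u^3-9u^2+10u-5\le0$, and the cubic is increasing and equals $-\frac1{32}$ at $u=\frac34$. So we may take $\Delta=\frac45T$. Since $mA=T-d$, inequality \eqref{eq:goal} becomes
\[
\Big(1-\frac dT\Big)(1-4\beta T)\le\frac{4u^2}{25}.
\]
By the AM--GM inequality, the left side is at most $(1-2\sqrt{\beta d})^2$. As $\beta d\le\frac14$, it suffices to show that $4\beta d\ge(1-\frac{2u}5)^2$.

From $A<\delta(\beta)\le\bar\delta+bA$ we get
\[
A<\frac{\bar\delta}{1-b}=\frac{(1+u)^2}{12}\le\frac{49}{192}.
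\]
Since $b\le\frac47$, this yields $\beta\ge\frac{41}{48}$ and $4\beta d\ge\frac{41}{36}(1-u^2)$. The function $\frac{41}{36}(1-u^2)-(1-\frac{2u}5)^2$ is concave. It is positive at $u=0$, and at $u=\frac34$ it equals $\frac{287}{576}-0.49>0$. This proves \eqref{eq:goal}.

\paragraph{Regime 2.}
Here $b=\frac25$ and $T=\frac5{27}+\frac49A$. By \eqref{eq:chord} with $\bar\delta=0.183$, we may take $\Delta=0.183+0.254A$. Then $A<\Delta$ implies $A<\frac14$. We have $T-\Delta\ge0.00218+0.19A$, and so
\[
\Delta(T-\Delta)\ge0.00039+0.035A+0.048A^2 .
\]
If $1-4\beta T\le0$, then \eqref{eq:goal} is immediate. Otherwise, we use
\[
1-4\beta T=\tfrac7{27}-\tfrac{40}{27}A+\tfrac{32}{45}A^2\le0.26-1.3A
\]
to obtain
\[
AT(1-4\beta T)\le A(0.186+0.445A)(0.26-1.3A)\le0.049A-0.126A^2 .
\]
The left side of \eqref{eq:goal} thus exceeds the right side by at least $0.00039-0.014A+0.174A^2$. This quadratic is positive, because $0.014^2<4\cdot0.00039\cdot0.174$.

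\paragraph{Regime 3.}
Here $b\le\frac14$, $\delta\le d$ and $d\ge\frac{16}{75}$. By \eqref{eq:chord} with $\bar\delta=d$, we may take $\Delta=d+\frac35bA$. Then $T-\Delta=\gamma A$, where $\gamma=m-\frac35b$.

As a function of $b\in[0,\frac14]$, the quantity $m$ has derivative $12(2+b)/(4-b)^3\le0.512$. So $\gamma$ decreases from $0.25$ to $0.21$ on this interval. Together with $A<\Delta$, this gives $T\le\frac54\Delta$.

Next, $\beta T-d=A(m-bT)\ge0$, since $T\le1$ and $b\le m$. Hence $1-4\beta T\le1-4d\le\frac{11}{75}$. We conclude that
\[
AT(1-4\beta T)\le\tfrac{11}{60}A\Delta\le\gamma A\Delta=\Delta(T-\Delta).
\]
This proves \eqref{eq:goal} in the last regime.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}
\label{ap:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\lambda=0.44$, $\sigma=0.589$ and $n=25000$. There is one large user with valuation $v(x)=x$, and there are $n$ small users, each with valuation $\lambda\min\{x,\sigma/n\}$. Giving everything to the large user is optimal, so $\opt=1$. Consider the following distribution.

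\begin{center}
\begin{tabular}{cllcc}
\toprule
Profile & Probability & Price & Large user's bid & Each small user's bid\\
\midrule
0 & $q_0=0.075$ & $p_0=0.0001$ & $p_0$ & $0$\\
1 & $q_1=0.01$ & $p_1=0.12$ & $(1-\sigma)p_1$ & $\sigma p_1/n$\\
2 & $q_2=0.915$ & $p_2=0.40261$ & $(1-\sigma)p_2$ & $\sigma p_2/n$\\
\bottomrule
\end{tabular}
\end{center}

Its welfare is $\sw=1-(1-\lambda)(q_1+q_2)\sigma=0.694898$. We check that no user has regret.

\paragraph{Small users.}
The expected utility of a small user is
\[
\frac\sigma n\big(q_1(\lambda-p_1)+q_2(\lambda-p_2)\big)=0.03741185\cdot\frac\sigma n .
\]
Suppose that she always bids $w$ instead. In Profiles~0 and~1 her value is at most $\lambda\sigma/n$. In Profile~2 the other bids sum to $p_2(1-\sigma/n)>0.4026=q_2\lambda$. Her share there is at most $w/(q_2\lambda)$, so this profile contributes at most $w$ to her expected value. Her expected utility is therefore at most
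\[
(q_0+q_1)\,\lambda\cdot\frac\sigma n=0.0374\cdot\frac\sigma n .
\]

\paragraph{The large user.}
Her expected utility is
\[
q_0(1-p_0)+(1-\sigma)\big(q_1(1-p_1)+q_2(1-p_2)\big)=0.0749925+0.411\cdot0.55541185>0.3032 .
\]
For $w\ge0$ and $q,\theta,Y>0$, the AM--GM inequality gives
\[
\frac{qw}{w+Y}-\theta w=q+\theta Y-\Big(\frac{qY}{w+Y}+\theta(w+Y)\Big)\le q+\theta Y-2\sqrt{q\theta Y}.
\]
Split the cost of a fixed bid $w$ between Profiles~1 and~2, in the proportions $\theta_1=0.008$ and $\theta_2=0.992$. In Profile~$k\in\{1,2\}$ the other bids sum to $\sigma p_k$, and
\begin{align*}
\theta_1\sigma p_1&=0.00056544, & \sqrt{q_1\theta_1\sigma p_1}&>0.002377,\\
\theta_2\sigma p_2&<0.2352402, & \sqrt{q_2\theta_2\sigma p_2}&>0.46394 .
\end{align*}
Profile~0 contributes at most $q_0$. The expected utility of any fixed bid is thus at most
\[
0.075+0.00582+0.22237<0.3032 .
\]
Hence the distribution is a coarse correlated equilibrium.
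\end{proof}

\end{document}
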